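\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\Outdiag}{\operatorname{Outdiag}}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{On finite groups with a given prime graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prime graph of a finite group has the prime divisors of the group order as vertices, with $r$ and $s$ adjacent when there is an element of order $rs$. Grechkoseeva and Vasil'ev proved that a nonsolvable group with the same element orders as a simple group is, modulo its solvable radical, a cyclic extension of a simple group. We obtain this conclusion for every nonsolvable group whose prime graph has no vertex adjacent to all the others.

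They also showed that the number of groups with a given prime graph on $x$ vertices is either infinite or $O(x^5)$. We lower this bound to $x^{1+o(1)}$, and prove the same bound for the number of almost simple groups with an arbitrary prescribed prime graph. Under Schinzel's Hypothesis H, the exponent $1$ is best possible in both statements.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite and are counted up to isomorphism. For a group $G$, let $\pi(G)$ be the set of primes dividing $|G|$ and let $\omega(G)$ be its spectrum, the set of orders of its elements. The prime graph $GK(G)$ has vertex set $\pi(G)$, and distinct primes $r$ and $s$ are adjacent when $rs\in\omega(G)$. A vertex is \emph{universal} if it is adjacent to all other vertices.

If $G$ is nonsolvable and $2$ is not universal in $GK(G)$, then by \cite[Theorem 3]{CIY} or \cite{Vas} there is a normal series
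\begin{equation}\label{e:series}
1\leqslant K<H\leqslant G
\end{equation}
in which $K$ is the solvable radical, $S=H/K$ is a nonabelian simple group and $G/K\leqslant\Aut S$. Thus $G/H\leqslant\Out S$.

Grechkoseeva and Vasil'ev \cite[Theorem 1]{GV} proved that $G/H$ is cyclic whenever a nonsolvable group $G$ has the spectrum of a simple group. Their proof uses the nilpotency of $K$, which was derived in \cite{YGV} from the equality of spectra. Since then the problem of recognizing simple groups by spectrum has been solved \cite{GSV}, and the almost simple groups in which $2$ is not universal have been classified \cite{GKY}. Our first result needs only the prime graph and puts no restriction on the radical.

\begin{theorem}\label{t:cyclic}
Let $G$ be a nonsolvable group such that $GK(G)$ has no universal vertex, and let $K$ and $H$ be as in \eqref{e:series}. Then $G/H$ is cyclic. If $H/K$ is of Lie type and is not isomorphic to any $L_2(q)$, then $G/H$ contains no nontrivial diagonal automorphism.

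In particular, this holds if $GK(G)$ is isomorphic to $GK(L)$, where $L$ is a simple group of Lie type, a sporadic group, or a simple group $Alt_n$ with one of $n$, $n-1$, $n-2$ prime.
\end{theorem}

Some condition on alternating groups is necessary. Let $G$ be the extension of $PGL_3(4)$ by the inverse-transpose automorphism. It has elements of orders $6$, $10$ and $15$, and its elements of order $7$ have centralizers of order $21$. So $GK(G)=GK(Alt_{10})$, although $G/H\simeq Sym_3$.

Theorem \ref{t:cyclic} follows from the next statement, which is \cite[Theorem 2]{GV} with the nilpotency of $K$ removed. We deduce it from the case $K=1$ of that theorem by a short argument.

\begin{theorem}\label{t:univ}
Let $G$ have a series \eqref{e:series} with $S=H/K$ of Lie type.
\begin{enumerate}
\item If $S$ is not isomorphic to any $L_2(q)$ and $G/H$ contains a diagonal automorphism of prime order $r$, then $r$ is universal in $GK(G)$.
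\item If $G/H$ is not cyclic, then some $r\in\pi(G/H)$ is universal in $GK(G)$.
\end{enumerate}
\end{theorem}

Most of the paper concerns the number of groups with a given prime graph. Let $\Gamma$ be a graph whose $x$ vertices are labeled by distinct primes. Cameron and Maslova \cite[Theorems 1.3 and 1.4]{CM} showed that if only finitely many groups have prime graph $\Gamma$, then all of them are almost simple and there are $O(x^7)$ of them. They asked for better bounds, both for this number and for the number of almost simple groups with the same prime graph \cite[Problems 3 and 4]{CM}. The best bounds we know of are $O(x^5)$ for the first problem \cite[Theorem 3]{GV} and $O(x^7)$ for the second \cite{CM}. We obtain an almost linear bound for both.

\begin{theorem}\label{t:count}
There is a function $F(x)=x^{1+o(1)}$ such that the following hold for every labeled graph $\Gamma$ with $x$ vertices.
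\begin{enumerate}
\item At most $F(x)$ almost simple groups have prime graph $\Gamma$.
\item If more than $F(x)$ groups have prime graph $\Gamma$, then infinitely many do.
\end{enumerate}
\end{theorem}

The bounds in \cite{CM,GV} multiply the number of possible socles by the number of extensions of one socle. The obstacle to an almost linear bound is that $\Gamma$ is not known to determine the characteristic of the socle: there are up to $x$ candidates, each possibly with many extensions. We show that many characteristics and many extensions cannot occur together. For field automorphisms we use the Thue--Siegel method, in the $p$-adic form that goes back to Mahler \cite{Mah}. For diagonal automorphisms we use congruences modulo the competing characteristics.

By Zavarnitsine's examples \cite{Zav04}, $F$ cannot be constant in (i). Our last result gives lower bounds. Its second part is conditional, and shows that the exponent in Theorem \ref{t:count} should be optimal.

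\begin{theorem}\label{t:lower}
\leavevmode
\begin{enumerate}
\item There are a constant $c>0$ and infinitely many simple groups $L$ such that at least $c|\pi(L)|^{1/3}$ almost simple groups have prime graph $GK(L)$.
\item Assume Schinzel's Hypothesis H. Then for infinitely many $x$ there is a labeled graph with $x$ vertices which is the prime graph of only finitely many groups, but of at least $x/31$ groups.
\end{enumerate}
\end{theorem}

\section{Proofs of Theorems \ref{t:cyclic} and \ref{t:univ}}

We first fix notation. For a positive integer $a$, we write $\pi(a)$ for the set of its prime divisors, $\tau(a)$ for the number of its divisors and $(a)_s$ for its $s$-part. The $j$th cyclotomic polynomial is $\Phi_j$. For $a>1$, a \emph{primitive prime divisor} of $a^N-1$ is a prime modulo which $a$ has order $N$. Such a prime exceeds $N$. By Zsigmondy's theorem it exists for all $N>6$, and for a given $a$ it fails to exist for at most two values of $N$. Hence
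\begin{equation}\label{e:tau}
\tau(N)\leqslant|\pi(a^N-1)|+2.
\end{equation}

Let $S=\X(q)$ be a simple group of Lie type, not a Suzuki--Ree group, where $q=p^l$ and $p$ is prime. The \emph{type} $\X$ is either classical, that is, one of $L_n^\varepsilon$, $S_{2n}$, $O_{2n+1}$, $O_{2n}^\varepsilon$, or exceptional. Here $L_n^+=L_n$ and $L_n^-=U_n$. This defines $n$ for the classical types, and we put $n=2$ for the exceptional ones. If $S$ has several such names, we fix one.

Let $I$ be the set of those $j$ for which $\Phi_j$ divides the order polynomial of $\X$, and let $h=\max I$. Then $\pi(S)$ consists of $p$ and the prime divisors of the numbers $\Phi_j(q)$, $j\in I$.

By \cite[Theorem 2.5.12]{GLS}, we have $\Out S=\Outdiag S\rtimes\Psi$, where $\Psi$ is either cyclic of order $l$, $2l$ or $3l$, or the direct product of $\mathbb Z_l$ and a subgroup of $Sym_3$. So $\Psi$ has a central cyclic subgroup $\Psi_0$ of order $l$ and index dividing $6$. All prime divisors of $6|\Outdiag S|$ lie in $\pi(S)$. Moreover,
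\begin{equation}\label{e:diag}
|\Outdiag S|\leqslant4,\quad\text{or}\quad S=L_n^\varepsilon(q)\text{ and }\Outdiag S\simeq\mathbb Z_{(n,q-\varepsilon)}.
\end{equation}

We use the following consequence of the Lang--Steinberg theorem \cite[Proposition 4.9.1]{GLS}. Let $\varphi$ be a field automorphism of $S$ of prime order $r$. Then all elements of order $r$ in the coset $\varphi\Inndiag S$ are conjugate to $\varphi$ under $\Inndiag S$, and $\pi(C_S(\varphi))=\pi(\X(q^{1/r}))$.

\begin{lemma}\label{l:field}
Let $S\leqslant G\leqslant\Aut S$, and suppose that $r\in\pi(G/S)$ does not divide $6|\Outdiag S|$. A prime $s\in\pi(S)\setminus\pi(G/S)$ is adjacent to $r$ in $GK(G)$ if and only if $rs\in\omega(S)$ or $s\in\pi(\X(q^{1/r}))$.
\end{lemma}

\begin{proof}
The group $\Psi_0$ contains a Sylow $r$-subgroup of $\Out S$, so $G$ contains a conjugate of a field automorphism of order $r$. By the result just quoted, every element of order $r$ in $G\setminus S$ is such a conjugate. All elements of order $s$ lie in $S$, and the lemma follows.
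\end{proof}

\begin{proof}[Proof of Theorem \ref{t:univ}]
Put $\overline G=G/K$. By \cite[Theorem 2]{GV}, the theorem holds for $\overline G$. So some $r\in\pi(G/H)$ is universal in $GK(\overline G)$, and in (i) it is the given prime. Neither hypothesis can hold for a Suzuki--Ree group, so $S=\X(q)$ as above.

We claim that $r\in\pi(S)$. Otherwise $r$ does not divide $6|\Outdiag S|$, so $r$ divides $l$ and $hl\geqslant10$. Let $s$ be a primitive prime divisor of $p^{hl}-1$. Then $s\in\pi(S)\setminus\pi(\X(q^{1/r}))$. Also $s\notin\pi(\Out S)$ by \eqref{e:diag}, since $s>hl$ and $q$ has order $h$ modulo $s$. By Lemma \ref{l:field}, $r$ is not adjacent to $s$ in $GK(\overline G)$, a contradiction.

Suppose that $r$ is not universal in $GK(G)$. Then $rs\notin\omega(G)$ for some $s\in\pi(K)\setminus\{r\}$. Let $P$ be a Sylow $s$-subgroup of $K$ and $R$ a Sylow $r$-subgroup of $N_G(P)$. As $R$ acts fixed-point-freely on $P$, it is cyclic or generalized quaternion. By the Frattini argument, its image $\overline R$ is a Sylow $r$-subgroup of $\overline G$.

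Let $r$ be odd, so that $\overline R$ is cyclic. An $r'$-element of $S\overline R$ normalizing $\overline R$ lies in $S$. It therefore centralizes the nontrivial quotient $\overline R/(\overline R\cap S)$, and hence centralizes $\overline R$. By Burnside's theorem $S\overline R$ has a normal $r$-complement. This is impossible because $r\in\pi(S)$.

Let $r=2$. Then $\overline R$ and $\overline R\cap S$ are cyclic, dihedral or generalized quaternion. By the theorems of Burnside, Brauer--Suzuki and Gorenstein--Walter \cite{GW}, $\overline R\cap S$ is dihedral (possibly of order $4$) and $S\simeq L_2(u)$ for some odd $u$. This excludes (i). A noncyclic normal subgroup of $\overline R$ has index at most $2$, so $4$ does not divide $|G/H|$. Since $\Out S$ is abelian and its Sylow subgroups of odd order are cyclic, $G/H$ is cyclic. This excludes (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cyclic}]
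If $S$ is of Lie type, including $Alt_6\simeq L_2(9)$, apply Theorem~\ref{t:univ}. Otherwise $|\Out S|\leqslant2$. The prime graph of a simple group of Lie type has no universal vertex by \cite[Lemma 2.1]{GV}, and the other listed groups $L$ have disconnected prime graphs \cite{Wil}.
\end{proof}

\section{Numbers $p^N-1$ with prescribed prime divisors}

In this section $D_0$ is a sufficiently large absolute constant. The proof of the first lemma follows the classical scheme of Thue and Siegel: a gap principle, an auxiliary polynomial and a Wronskian.

\begin{lemma}\label{l:TS}
Let $D\geqslant D_0$ be an integer, $\kappa=D^{2/3}$, and let $s>D$ be a prime. A set of pairwise coprime integers $u\geqslant2$ satisfying $(u^D-1)_s\geqslant u^\kappa$ has at most $13$ elements.
\end{lemma}

\begin{proof}
Let $u<v$ belong to the set. By Hensel's lemma, there are $D$th roots of unity $\zeta$ and $\xi$ in the ring of $s$-adic integers such that
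\begin{equation}\label{e:approx}
|u-\zeta|_s\leqslant u^{-\kappa},\qquad |v-\xi|_s\leqslant v^{-\kappa}.
\end{equation}
Choose positive reals $\alpha$ and $\beta$ with $\alpha\beta=D$ and $u^\alpha=v^\beta$. The integers $u^av^b$ with $0\leqslant a\leqslant\alpha$ and $0\leqslant b\leqslant\beta$ are distinct, and there are more than $D$ of them. So two of them have the same value of $\zeta^a\xi^b$. The $s$-part of their difference is at least $u^\kappa$, whence $\kappa\log u\leqslant2\sqrt{D\log u\log v}$. Thus
\[
\log v\geqslant\tfrac14D^{1/3}\log u\geqslant D^{1/4}\log u.
\]

Suppose that the set has at least $14$ elements. Let $u$ and $v$ be the tenth and the fourteenth in increasing order. Then $\log u\geqslant D^2$ and $\log v\geqslant D\log u$. Put
\[
M=\lfloor\log v/\log u\rfloor\geqslant D,\qquad t=\lceil\sqrt D\,\rceil,\qquad N=4Mt.
\]
There are at least $4MD$ pairs $(i,j)$ with $0\leqslant i<N$ and $0\leqslant j<t$. Choose a set $J$ of $4M$ such pairs on which $\zeta^i\xi^j$ takes a constant value $\theta$. Consider the $2M$ equations
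\[
\sum_{(i,j)\in J}c_{ij}\binom ik=0,\qquad 0\leqslant k<2M.
\]
By Siegel's lemma \cite[Lemma 2.9.1]{BG}, they have a nonzero integer solution with $|c_{ij}|\leqslant4M2^N\leqslant4^N$. Let
\[
P(X,Y)=\sum_{(i,j)\in J}c_{ij}X^iY^j=\sum_{j<t}A_j(X)Y^j.
\]
Then $(X-1)^{2M}$ divides $P(X,1)$. As $P(\zeta X,\xi)=\theta P(X,1)$, it follows that $(X-\zeta)^{2M}$ divides $P(X,\xi)$ over the $s$-adic integers. Write $\partial_k=\frac1{k!}(\partial/\partial X)^k$. For every $k$, the length of $\partial_kP$, that is, the sum of the absolute values of its coefficients, is at most $4M\cdot4^N2^N\leqslant16^N$.

The polynomial $P(X,v)$ is nonzero. Indeed, $v\geqslant u^M>4^N$, while a nonzero integer root of an integer polynomial divides its lowest nonzero coefficient. Let $k\geqslant0$ be the multiplicity of $u$ as a root of $P(X,v)$. We show that $k\leqslant M$.

Take a maximal linearly independent subset of the $A_j$, and let $W$ be its Wronskian, formed with $\partial_0,\partial_1,\dots$. This is a nonzero integer polynomial of length at most $t!\,16^{Nt}\leqslant32^{Nt}$. Since $P(X,v)$ is a nontrivial linear combination of the chosen $A_j$, the multiplicity of $u$ as a root of $W$ is at least $k-t$. Looking at the lowest nonzero coefficient of $W$, we get $u^{k-t}\leqslant32^{Nt}$. As $Nt\leqslant16MD$ and $\log u\geqslant D^2$, this gives $k\leqslant t+56M/D\leqslant M$.

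Now $z=(\partial_kP)(u,v)$ is a nonzero integer, and
\[
|z|\leqslant16^Nu^Nv^t\leqslant u^{2N+2Mt}=u^{10Mt}.
\]
On the other hand, $z$ is congruent to $(\partial_kP)(u,\xi)$ modulo $v-\xi$, and $(\partial_kP)(u,\xi)$ is divisible by $(u-\zeta)^M$. By \eqref{e:approx}, $|z|_s\leqslant u^{-M\kappa}$. Hence $D^{2/3}\leqslant10t\leqslant20\sqrt D$, which is false for large $D$.
\end{proof}

\begin{lemma}\label{l:pairs}
Let $V$ be a set of $x\geqslant2$ primes and let $D\geqslant\max(D_0,64x^6)$ be an integer. There are at most $13x$ pairs $(p,N)$ such that $p$ is prime, $N$ is a positive multiple of $D$, and $\pi(p^N-1)\subseteq V$.
\end{lemma}

\begin{proof}
Let $(p,N)$ be such a pair and let $\phi$ be Euler's function. By \eqref{e:tau}, $\phi(N)\geqslant N/\tau(N)\geqslant N/(2x)$. Also
\[
\Phi_N(p)\geqslant p^{\phi(N)}\prod_{i\geqslant1}(1-2^{-i})>p^{\phi(N)}/4.
\]
The nonprimitive prime divisors of $p^N-1$ contribute a factor of at most $N$ to $\Phi_N(p)$. Since $N$ is large, the primitive ones contribute at least $p^{\phi(N)/2}$. Put $u=p^{N/D}$. Then some primitive prime divisor $s\in V$ satisfies
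\[
(u^D-1)_s\geqslant p^{\phi(N)/(2x)}\geqslant u^{D/(4x^2)}\geqslant u^{D^{2/3}}.
\]
Assign such an $s$ to $(p,N)$, and note that $s>N\geqslant D$. As $s$ and $p$ determine $N$, the pairs assigned to one $s$ have distinct $p$. So the corresponding numbers $u$ are pairwise coprime, and Lemma \ref{l:TS} applies.
\end{proof}

\section{Almost simple groups with a given prime graph}

Here we prove Theorem \ref{t:count}. Fix a labeled graph $\Gamma$ with vertex set $V$, where $|V|=x\geqslant3$. All implied constants are absolute, and $x^{o(1)}$ denotes a quantity that is at most $C_\eta x^\eta$ for every $\eta>0$, with $C_\eta$ depending only on $\eta$. For a set of primes $\Sigma$, a \emph{$\Sigma$-number} is a positive integer $a$ with $\pi(a)\subseteq\Sigma$.

\begin{lemma}\label{l:smooth}
If $|\Sigma|=O(\log x)$ and $Y=x^{O(1)}$, then the number of $\Sigma$-numbers not exceeding $Y$ is $x^{o(1)}$.
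\end{lemma}

\begin{proof}
We use Rankin's trick. For every $\eta>0$, the number in question is at most $Y^\eta\prod_{r\in\Sigma}(1-r^{-\eta})^{-1}$. The factors with $r$ large in terms of $\eta$ are at most $e^\eta$, and the product of the others is bounded in terms of $\eta$.
\end{proof}

Let $S=\X(q)$. Call $r\in\pi(S)$ \emph{ordinary} if it does not divide $210p|\Outdiag S|$. The \emph{index} $e(r)\in I$ of an ordinary prime is the order of $q$ modulo $r$. For classical types, define $d(j)$ as follows:
\begin{itemize}
\item for $L_n$, put $d(j)=j$;
\item for $U_n$, put $d(j)=2j$, $j/2$ or $j$ according as $j$ is odd, $j\equiv2\pmod4$ or $4\mid j$;
\item for the other types, put $d(j)=j$ if $j$ is odd and $d(j)=j/2$ if $j$ is even.
\end{itemize}
Then $I$ contains every $j$ with $d(j)<n$ and no $j$ with $d(j)>n$. The \emph{degree} of an ordinary prime $r$ is $\deg r=d(e(r))$. For $L_n^\varepsilon(q)$, this is the order of $\varepsilon q$ modulo $r$.

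We write $\nb(s)$ and $\nb_S(s)$ for the set consisting of $s$ and its neighbors in $\Gamma$ and in $GK(S)$, respectively. The next lemma is part of the adjacency criteria of Vasil'ev and Vdovin \cite[Sections 2--4]{VV05}, \cite[Section 2]{VV11}.

\begin{lemma}\label{l:adj}
Let $r$ and $s$ be distinct ordinary primes. The following hold in $GK(S)$.
\begin{enumerate}
\item Whether $r$ and $s$ are adjacent depends only on their indices. They are adjacent if $e(r)=e(s)$.
\item If $S$ is classical and $\deg r+\deg s\leqslant n-2$, then $r$ and $s$ are adjacent.
\item If $S$ is classical, $\deg r\leqslant\deg s$, $\deg r+\deg s>n$, and $r$ and $s$ are adjacent, then either $e(r)=e(s)$ or $\deg r$ is a proper divisor of $\deg s$.
\item Let $S=L_n^\varepsilon(q)$ with $n\geqslant5$. Then $p$ is adjacent to $s$ if and only if $\deg s\leqslant n-2$. If $\deg r\leqslant2$, then $r$ is adjacent to all ordinary primes of degree $n-1$ or to all those of degree $n$.
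\end{enumerate}
\end{lemma}

Put $B=\pi(210n(n-1))$. This set depends only on the type and contains $\pi(\Outdiag S)$.

\begin{lemma}\label{l:two}
For each type there are $j_1,j_2\in I$ with the following properties.
\begin{enumerate}
\item $\pi(j_i)\subseteq B$ and $11j_i>h$. For classical types, $d(j_i)\geqslant n-1$.
\item If $s_1$ and $s_2$ are ordinary primes of indices $j_1$ and $j_2$, then $\nb_S(s_1)\cap\nb_S(s_2)\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the types in the table, the same adjacency criteria give $\nb_S(s_i)\subseteq B\cup\pi(M_i)$. In each row, the common prime divisors of $M_1$ and $M_2$ divide $2n$.
\[
\begin{array}{l|c|c|c}
\X&j_1,\ j_2&M_1&M_2\\ \hline
L_n^\varepsilon&d^{-1}(n),\ d^{-1}(n-1)&\frac{q^n-\varepsilon^n}{q-\varepsilon}&q^{n-1}-\varepsilon^{n-1}\\
S_{2n},O_{2n+1},\ n\text{ odd}&2n,\ n&q^n+1&q^n-1\\
S_{2n},O_{2n+1},\ n\text{ even}&2n,\ 2n-2&q^n+1&q(q-1)(q^{n-1}+1)\\
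O_{2n}^-&2n,\ 2n-2&q^n+1&(q-1)(q^{n-1}+1)\\
O_{2n}^+,\ n\text{ odd}&n,\ 2n-2&q^n-1&(q+1)(q^{n-1}+1)\\
O_{2n}^+,\ n\text{ even}&n-1,\ 2n-2&q^{n-1}-1&q^{n-1}+1\\
E_7&7,\ 14&q^7-1&q^7+1
\end{array}
\]
For $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_8$, take $j_1=6,12,12,9,18,30$, respectively, and $j_2=3$. In these groups, every prime greater than $7$ that is adjacent to an ordinary prime of index $j_1$ is itself ordinary of index $j_1$. This gives (ii). Part (i) is checked directly.
\end{proof}

Now let $G$ be an almost simple group with socle $S=\X(q)$ and $GK(G)=\Gamma$. Put
\[
E(G)=\pi\bigl(210p\,|\Outdiag S|\,|G/S|\bigr).
\]
Since $\pi(q-1)\subseteq V$, we have $2^{|\pi(l)|}\leqslant\tau(l)\leqslant x+2$. Zsigmondy's theorem gives $|I|\leqslant x+2$, so $n=O(x)$. Therefore $E(G)$ and $B$ have size $O(\log x)$. The vertices outside $E(G)$ are ordinary primes. Two primes outside $\pi(G/S)$ are adjacent in $\Gamma$ exactly when they are adjacent in $GK(S)$.

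Let $A$ be the image of $G$ in $\Psi$, and put $f=f(G)=|A\cap\Psi_0|$. Then $f$ divides both $l$ and $|G/S|$, and every prime in $\pi(G/S)\setminus B$ divides $f$. Finally, put
\[
m=\begin{cases}n&\text{if }\X=L_n^\varepsilon,\\1&\text{otherwise,}\end{cases}
\qquad\quad w=\log x+\max_{b\leqslant n}\tau(b)=x^{o(1)}.
\]

\begin{lemma}\label{l:ext}
For given $\X$ and $p$, there are at most four possibilities for $l$. For given $\X$, $p$ and $f$, there are $O(mw)$ possibilities for $G$.
\end{lemma}

\begin{proof}
The primes in $V\setminus\pi(S)$ divide $l$. So if $l>3$, then $hl$ is the largest order of $p$ modulo a prime in $V\setminus\{p\}$. This proves the first claim.

Fix $S$ and $f$. Then $A\cap\Psi_0$ is known, and $A/(A\cap\Psi_0)$ has order at most $6$. The group $\Psi/(A\cap\Psi_0)$ has $O(1)$ elements of order at most $6$, so there are $O(1)$ choices for $A$. Each of them is generated by three elements. This settles the case $|\Outdiag S|\leqslant4$.

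Otherwise $S=L_n^\varepsilon(q)$ and $C=\Outdiag S$ is cyclic of order dividing $n$. There are at most $\tau(n)$ choices for $C_1=C\cap(G/S)$. Given $A$ and $C_1$, there are at most $|H^1(A,C/C_1)|$ choices for $G/S$ up to conjugacy. If $A$ is cyclic, this number is at most $n$. If $A$ is not cyclic, then $\varepsilon=+$ and $A\leqslant\mathbb Z_l\times\mathbb Z_2$ contains the graph automorphism, which is central in $A$ and inverts $C$. In that case $H^1(A,C/C_1)$ is annihilated by $2$ and is a section of $C\times C$, so its order is at most $4$.
\end{proof}

The graph determines $n$ and the large degrees up to a small error.

\begin{lemma}\label{l:deg}
\leavevmode
\begin{enumerate}
\item There are $O(\log x)$ possibilities for the type $\X$.
\item Let $G$ and $G_0$ be almost simple groups with prime graph $\Gamma$ and socles of the same classical type. Write $\deg_0$ for the degree with respect to $G_0$. If $s\in V\setminus(E(G)\cup E(G_0))$ and $\deg s\geqslant3n/4$, then $|\deg s-\deg_0s|=O(w)$.
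\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ and $G_0$ be as in (ii), possibly equal, and delete $E(G)\cup E(G_0)$ from $\Gamma$ to get $\Gamma'$. By Zsigmondy's theorem, all but $O(\log x)$ elements of $I$ are indices of vertices of $\Gamma'$. Put $\lambda=1$ for $L_n^\varepsilon$ and $\lambda=3/2$ for the other classical types. A subinterval of $[0,n]$ of length $y$ contains $d(j)$ for $\lambda y+O(1)$ elements $j\in I$.

Let $t(u)$ be the largest size of a coclique of $\Gamma'$ containing the vertex $u$. We claim that
\begin{equation}\label{e:t}
t(u)=\lambda\min(\deg u,n/2)+O(\log x).
\end{equation}
By Lemma \ref{l:adj}(i),(ii), the vertices of such a coclique have distinct indices, at most one has degree at most $n/2-1$, and all except $u$ have degree greater than $n-2-\deg u$. This gives the upper bound. For the lower bound, take one vertex of $\Gamma'$ for each available index $j$ such that $d(j)>\max(n/2,n-\deg u)$ and $\deg u\nmid d(j)$. The last condition excludes at most one value of $d(j)$. By Lemma \ref{l:adj}(iii), these vertices form a coclique together with $u$.

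The same argument without $u$ shows that the largest coclique of $\Gamma'$, and hence that of $\Gamma$, has size $\lambda n/2+O(\log x)$. This proves (i).

In (ii) we may assume that $n/w$ exceeds a large absolute constant. Suppose first only that $b=\deg s\geqslant2n/3$. At most $\tau(b)$ integers divide $b$, and only $O(\log x)$ positive integers below $n$ are not degrees of vertices of $\Gamma'$. So $\Gamma'$ has a vertex $u$ with
\[
n-b<\deg u\leqslant n-b+O(w),\qquad \deg u\nmid b.
\]
In particular, $\deg u<2n/5$. By Lemma \ref{l:adj}(iii), $u$ is not adjacent to $s$. Comparing \eqref{e:t} for $G$ and $G_0$, we get $\deg_0u\leqslant n-b+O(w)$. Now Lemma \ref{l:adj}(ii) for $G_0$ gives $\deg_0s\geqslant b-O(w)$. If $b\geqslant3n/4$, this implies $\deg_0s\geqslant2n/3$, and we may interchange $G$ and $G_0$ to get the opposite inequality.
\end{proof}

Next we locate the prime divisors of $|G/S|$ in the graph. A field automorphism is detected by two vertices of the same index, only one of which comes from its fixed subfield. We write $\triangle$ for the symmetric difference of sets.

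\begin{lemma}\label{l:detect}
Suppose that $n\geqslant16$ or $l>6f$. For $i=1,2$ there are vertices $s_i,s_i'\notin E(G)$ of index $j_i$ such that the sets $\Delta_i=\nb(s_i)\mathbin{\triangle}\nb(s_i')$ satisfy
\[
\pi(G/S)\setminus B\subseteq\Delta_1\cup\Delta_2\subseteq E(G).
\]
\end{lemma}

\begin{proof}
The hypothesis gives $j_il/f\geqslant7$. Let $s_i$ be a primitive prime divisor of $p^{j_il}-1$. Then $s_i>\max(7,l)$ and $q$ has order $j_i$ modulo $s_i$. By \eqref{e:diag} and Lemma~\ref{l:two}(i), $s_i\notin E(G)$.

Let $\rho_i$ be the product of the primes in $\pi(G/S)\setminus(B\cup\nb_S(s_i))$. It divides $f$ and is coprime to $j_i$. Let $s_i'$ be a primitive prime divisor of $p^{j_il/\rho_i}-1$. Then $s_i'>7$ and $q$ has order $j_i$ modulo $s_i'$, so $s_i'$ is ordinary of index $j_i$. In particular $s_i'\in\nb_S(s_i)$, so $s_i'\nmid\rho_i$. Also $s_i'>l/\rho_i$. Hence $s_i'\nmid l$ and $s_i'\notin E(G)$. By Lemma \ref{l:adj}(i), $\Delta_i\subseteq E(G)$.

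Let $r\in\pi(G/S)\setminus B$. By Lemma \ref{l:two}(ii), $r$ divides $\rho_i$ for some $i$. The order of $q^{1/r}$ is $j_i$ modulo $s_i'$, and it is $rj_i>h$ modulo $s_i$. So $\pi(\X(q^{1/r}))$ contains $s_i'$ but not $s_i$. By Lemma \ref{l:field}, $r\in\Delta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Part (ii) follows from (i) by \cite[Theorem 1.3]{CM}, quoted in the introduction. We prove (i) in four steps.

\smallskip
\emph{Step 1: reductions.} The sporadic groups and the Tits group contribute $O(1)$ groups. The degree of an alternating socle is less than the $(x+1)$th prime, so these socles contribute $O(x\log x)$ groups. For Suzuki--Ree socles we have $p\leqslant3$, there are $O(1)$ choices for $l$ as in Lemma \ref{l:ext}, and each socle has $\tau(l)\leqslant x+2$ extensions. By Lemma \ref{l:ext}, the number of other groups with $n<16$ and $l\leqslant6f$ is $O(x\log x)$.

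By Lemma \ref{l:deg}(i), it is enough to count the remaining groups of one type $\X$. Fix one of them, $G_0$, and put $E_0=E(G_0)$.

\smallskip
\emph{Step 2: division into families.} For each $G$, mark the vertices $s_1,s_1',s_2,s_2'$ of Lemma \ref{l:detect}. If $\X=L_n^\varepsilon$ and $n\geqslant16$, then for each $b$ with $n-3\leqslant b\leqslant n$ also mark a primitive prime divisor $z_b$ of $p^{jl}-1$, where $d(j)=b$. As in Lemma~\ref{l:detect}, $z_b\notin E(G)$ and $\deg z_b=b$.

Call $\nb(s)\setminus E_0$ the \emph{profile} of a vertex $s$. By Lemma \ref{l:adj}(i), the profile of a vertex outside $E_0$ depends only on its index with respect to $G_0$. For marked vertices this index takes $O(w)$ values: this is trivial if $n<16$, and follows from Lemma \ref{l:deg}(ii) otherwise. Also $|E_0|=O(w)$. So the marked vertices of all our groups have $O(w)$ profiles in total.

Put two groups in the same family if their corresponding marked vertices have equal profiles. There are $O(w^8)=x^{o(1)}$ families, so it suffices to bound the size of one family $\mathcal F$. The set
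\[
\Sigma=E_0\cup B\cup\Delta_1\cup\Delta_2
\]
is the same for all $G\in\mathcal F$. By Lemma \ref{l:detect}, $|\Sigma|=O(\log x)$, and for every $G\in\mathcal F$
\begin{equation}\label{e:sigma}
\pi(G/S)\subseteq\Sigma,\qquad E(G)\subseteq\Sigma\cup\{p\}.
\end{equation}

\smallskip
\emph{Step 3: at most $x^{1+o(1)}/m$ characteristics occur in $\mathcal F$.} Since $p\in V$, we may assume that $\X=L_n^\varepsilon$ and that $n$ exceeds a large absolute constant. Since $n=O(x)$, we may ignore the characteristics lying in $\Sigma$. Let $p_1,\dots,p_k$ be the others. Choose $G_i\in\mathcal F$ with socle $L_n^\varepsilon(q_i)$ in characteristic $p_i$, and put $a_i=\varepsilon q_i$.

We claim that $a_i$ has order $3$ modulo $p_t$ whenever $i\neq t$. By Lemma \ref{l:adj}(iv) and \eqref{e:sigma}, the marked vertices of $G_t$ satisfy
\[
p_t\in\nb(z_{n-3})\cap\nb(z_{n-2}),\qquad p_t\notin\nb(z_{n-1})\cup\nb(z_n).
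\]
As $p_t\notin E_0$, the same holds for the marked vertices of $G_i$. Also $p_t\notin E(G_i)$. Let $c$ be its degree with respect to $G_i$. By Lemma \ref{l:adj}(iv), $c>2$. If $c\geqslant4$, then Lemma~\ref{l:adj}(iii) and the inequality $c<2(n-3)$ show that $c$ divides both $n-3$ and $n-2$, which is absurd. So $c=3$, as claimed.

For a prime $b\in[3n/4,n]$ with $b\equiv2\pmod3$, put
\[
V_b=\{s\in V\setminus E_0:\ |\deg_0s-b|\leqslant Cw\},
\]
where $C$ is the constant implied in Lemma \ref{l:deg}(ii). Each vertex lies in $O(w)$ of these sets. By the prime number theorem for arithmetic progressions, the number of such $b$ has order $n/\log n$. So we can fix $b$ with $|V_b|=O(xw\log n/n)$.

Consider the positive integers $y_i=1+a_i+\dots+a_i^{b-1}$. If a prime $s\neq b$ divides $y_i$, then $a_i$ has order $b$ modulo $s$, so $s\in V\setminus\{p_i\}$. By \eqref{e:sigma} and Lemma \ref{l:deg}(ii),
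\[
\pi(y_i)\subseteq V_b\cup\Sigma\cup\{b\}.
\]
Hence the subgroup $U=\langle y_1^3,\dots,y_k^3\rangle$ of $\mathbb Q^*$ is free abelian of rank at most $|V_b|+|\Sigma|+1$.

Clearly $y_i\equiv1\pmod{p_i}$. For $t\neq i$, the claim and the congruence $b\equiv2\pmod3$ give $y_i\equiv1+a_i\equiv-a_i^2\pmod{p_t}$, so $y_i^3\equiv-1\pmod{p_t}$. All $p_t$ are odd. Thus the image of $U$ in $\prod_t\mathbb F_{p_t}^*$ lies in $\{\pm1\}^k$ and contains every vector with exactly two entries $-1$. This image needs at least $k-1$ generators. Therefore
\[
k\leqslant|V_b|+|\Sigma|+2\leqslant x^{1+o(1)}/n.
\]

\smallskip
\emph{Step 4: at most $x^{1+o(1)}/m$ pairs $(p,f)$ occur in $\mathcal F$.} Put $Y=\max(D_0,64x^6)$. By \eqref{e:sigma}, $f$ is a $\Sigma$-number. So Step 3 and Lemma \ref{l:smooth} give the required bound for the pairs with $f\leqslant Y$.

If $f>Y$, let $D$ be the least divisor of $f$ exceeding $Y$. It is the product of a prime in $\Sigma$ and a $\Sigma$-number not exceeding $Y$, so it takes $x^{o(1)}$ values. Fix $D$. For each of the at least $m/3$ integers $j$ with $1\leqslant j\leqslant\max(1,m/2)$, we have
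\[
\pi(p^{jf}-1)\subseteq\pi(q^j-1)\subseteq V.
\]
Thus $(p,jf)$ is one of the at most $13x$ pairs $(p,N)$ of Lemma \ref{l:pairs}. Given $N=jf$, the part of $j$ coprime to the primes in $\Sigma$ is determined, and the rest of $j$ is a $\Sigma$-number not exceeding $n$. By Lemma \ref{l:smooth}, each pair $(p,N)$ comes from $x^{o(1)}$ triples $(p,f,j)$. So there are at most $x^{1+o(1)}$ triples, and at most $x^{1+o(1)}/m$ pairs $(p,f)$.

\smallskip
By Lemma \ref{l:ext}, each pair $(p,f)$ accounts for $O(mw)$ groups. Hence $|\mathcal F|\leqslant x^{1+o(1)}$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{t:lower}}

(i) Let $r\geqslant5$ be prime. By Linnik's theorem, there is a prime $p\equiv1\pmod r$ with $\log p=O(\log r)$. Put $L=L_r(p^r)$ and $x=|\pi(L)|$. From $x!\leqslant|L|<p^{r^3}$ we get $x=O(r^3)$.

We have $\Out L=(\langle\delta\rangle\rtimes\langle\gamma\rangle)\times\langle\varphi\rangle$. Here the diagonal automorphism $\delta$ and the field automorphism $\varphi$ have order $r$, and the graph automorphism $\gamma$ inverts $\delta$. For $1\leqslant a\leqslant(r-1)/2$, let $G_a$ be the preimage of $\langle\varphi\delta^a\rangle$ in $\Aut L$. These subgroups are pairwise nonconjugate in $\Aut L$, and hence pairwise nonisomorphic.

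An element of order $r$ in $G_a\setminus L$ would be conjugate to a field automorphism, so its image in $\Out L$ would lie in $\langle\varphi\rangle$. But $\langle\varphi\rangle\cap\langle\varphi\delta^a\rangle=1$. So all elements of prime order of $G_a$ lie in $L$, and $GK(G_a)=GK(L)$.

\smallskip
(ii) Hypothesis H \cite{SS} concerns finitely many irreducible integer polynomials with positive leading coefficients, such that no prime divides all values of their product. It asserts that they take prime values simultaneously at infinitely many positive integers.

Let $a\geqslant152$ and $l=2^a$. Choose a prime $s_0$ with $s_0\equiv1\pmod{24l}$ and $s_0\equiv2\pmod5$. Let $\mathcal N$ be the set of all divisors of the numbers $jl$, $1\leqslant j\leqslant30$, so that $|\mathcal N|\leqslant15(a+5)$. Let $T$ consist of $s_0$ and all primes $s$ with $s-1\in\mathcal N$. Choose $b>1$ which is divisible by no prime in $T$ and has order $24l$ modulo $s_0$. Let $c_N$ be the largest $T$-number dividing $\Phi_N(b)$, and put $Q=\prod_{s\in T}s\prod_{N\in\mathcal N}c_N$. The polynomials
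\[
b+Qy\qquad\text{and}\qquad\Phi_N(b+Qy)/c_N,\quad N\in\mathcal N,
\]
have integer coefficients and are irreducible over $\mathbb Q$. A prime in $T$ divides none of their values. A prime $s\notin T$ divides none of them when $b+Qy$ is a primitive root modulo $s$. So Hypothesis H gives a prime $p\equiv b\pmod Q$ such that all $\Phi_N(p)/c_N$ are prime. Put $q=p^l$ and $L=E_8(q)$. Then $x=|\pi(L)|$ satisfies
\[
a-1\leqslant x\leqslant1+|T|+|\mathcal N|\leqslant30a+152\leqslant31a.
\]

For $1\leqslant i\leqslant a$, let $G_i$ be the extension of $L$ by a field automorphism of order $2^i$. All elements of prime order of $G_i$ lie in $G_1$, so these $a$ groups have the same prime graph $\Gamma$. By Theorem \ref{t:count}(i), it remains to show that every group $G$ with $GK(G)=\Gamma$ is almost simple.

Let $R_j(u)$ be the set of primitive prime divisors of $u^j-1$. The components of $GK(E_8(u))$ not containing $2$ are $R_{15}(u)$, $R_{24}(u)$, $R_{30}(u)$ and, if $u\equiv0,\pm1\pmod5$, also $R_{20}(u)$ (see \cite[Table 1]{CM}). We have $q\equiv1\pmod5$, since $5\in T$. The involutions in $G_1\setminus L$ have centralizer $E_8(q^{1/2})$ in $L$. So $R_{20}(q)$, $R_{24}(q)$ and $R_{30}(q)$ remain components in $\Gamma$, and $s_0\in R_{24}(q)$.

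Frobenius and $2$-Frobenius groups have only two components. Hence, by the Gruenberg--Kegel theorem \cite[Theorem A]{Wil}, $G$ has a series \eqref{e:series} in which $K$ is nilpotent and $\pi(K)\cup\pi(G/H)$ lies in the component of $2$. So the three sets above are components of $GK(S)$ not containing $2$.

By \cite[Table 1]{CM}, a simple group with at least four components and with a prime divisor $s_0>71$ is ${}^2B_2(u)$ or $E_8(u)$. The former has exactly three components not containing $2$, and one of them contains $5$, so it is excluded. Thus $S\simeq E_8(u)$. As in \cite{MPS}, the condition $s_0\not\equiv1\pmod5$ forces $s_0\in R_{24}(u)$.

Finally, if a group has a nontrivial nilpotent normal subgroup whose quotient contains $E_8(u)$, then $R_{24}(u)$ lies in the component of $2$ of its prime graph (\cite[Lemma 1.16]{MPS}, based on \cite{GT,Zav13}). Since $s_0$ is not in that component, $K=1$. \qed

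\end{document}
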